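\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Approximate ideal structures and the Bott loop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Willett proved that a $C^*$-algebra satisfies the K\"{u}nneth formula if it has a uniform approximate ideal structure whose pieces satisfy that formula. We give a short proof, which also shows that the uniformity hypothesis is unnecessary.

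The main step is to deform the Bott loop of a $K_0$-class into a loop that spends its first half in one piece and its second half in the other. This reproves Willett's vanishing theorem for $K$-theory in a form that passes to tensor products. The K\"{u}nneth theorem then follows by a standard mapping cone argument.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Approximate ideal structures and loops}

If a $C^*$-algebra $A$ is the sum of two ideals $C$ and $D$, then the Mayer-Vietoris sequence relates its $K$-theory to that of $C$, $D$, and $C\cap D$. Willett \cite{Wil} showed that some consequences of this sequence survive when $C$ and $D$ are subalgebras that only behave like ideals approximately, on finite subsets of $A$. The purpose of this paper is to give a simple proof of his two main theorems.

We use his definition with one change: the intersection may be replaced by a subalgebra of it.

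\begin{definition}\label{ais}
Let $\mathcal{C}$ be a set of triples $(C,D,E)$ of $C^*$-subalgebras of a $C^*$-algebra $A$, each with $E\subseteq C\cap D$. We say that $A$ admits an \emph{approximate ideal structure over $\mathcal{C}$} if, given a finite set $\mathcal{F}\subseteq A$ and $\delta>0$, one can find $(C,D,E)\in\mathcal{C}$ and a positive contraction $h\in M(A)$ such that every $a\in \mathcal{F}$ satisfies:
\begin{enumerate}[(i)]
\item $\|[h,a]\|<\delta$;
\item $d(ha,C)<\delta$ and $d((1-h)a,D)<\delta$;
\item $d(h(1-h)a,E)<\delta$ and $d(h^2(1-h)a,E)<\delta$.
\end{enumerate}
\end{definition}

Taking $E=C\cap D$ throughout gives \cite[Definition 1.1]{Wil}. In that case, the following vanishing theorem is \cite[Theorem 1.2]{Wil}.

\begin{theorem}\label{vanish}
Suppose that $A$ admits an approximate ideal structure over $\mathcal{C}$, and that $K_*(C)=K_*(D)=K_*(E)=0$ for every $(C,D,E)\in\mathcal{C}$. Then $K_*(A)=0$.
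\end{theorem}

The idea is easiest to see when $A$ is unital and $h$ is central. Bott periodicity represents the class of a projection $p$ by the loop
$$
e^{2\pi i xp}=1+(e^{2\pi ix}-1)p,
$$
where $x$ runs along the line segment from $0$ to $1$. Let $x$ run instead from $0$ to $h$, and then from $h$ to $1$. This does not change the homotopy class. On the first leg $e^{2\pi ix}-1$ is a multiple of $h$, and on the second it is a multiple of $1-h$. So the new loop lies first over $C$ and then over $D$, and at the corner it lies over $E$. If $K_1(E)=0$, we can join the corner to the base point over $E$. This cuts the loop into a loop over $C$ and a loop over $D$, and both are trivial.

The main theorem is as follows.

\begin{theorem}\label{main}
Suppose that $A$ admits an approximate ideal structure over $\mathcal{C}$, and that the K\"{u}nneth formula holds for $C$, $D$, and $E$ whenever $(C,D,E)\in\mathcal{C}$. Then it holds for $A$.
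\end{theorem}

No separability, unitality, or exactness is assumed. Willett's theorem \cite[Theorem 1.4]{Wil} is the special case in which $E=C\cap D$ and the structure is \emph{uniform}. Uniformity asks that for each $\epsilon>0$ there be a $\delta>0$ such that, for all the pairs $(C,D)$ and all $C^*$-algebras $B$, elements of $C\otimes B$ and $D\otimes B$ that are within $\delta$ of each other are within $\epsilon$ of a single element of $(C\cap D)\otimes B$. We will not need this condition.

\subsection*{The K\"{u}nneth formula}

As in \cite{Wil}, we say that $A$ \emph{satisfies the K\"{u}nneth formula} if the external product
$$
\times:K_*(A)\otimes K_*(B)\to K_*(A\otimes B)
$$
is an isomorphism whenever $K_*(B)$ is free abelian. This is equivalent to the usual short exact sequence with a Tor term for all $B$: see \cite{Sch} and \cite[Theorem 3.3]{CEO}.

It is also equivalent to a vanishing statement, namely that $K_*(B)=0$ implies $K_*(A\otimes B)=0$. This is recorded by Uuye \cite[Theorem 3.1]{Uuy}, and rests on Schochet's geometric resolutions \cite{Sch}. We include the proof as Lemma \ref{criterion}. Given this, Theorem \ref{main} is Theorem \ref{vanish} applied to $A\otimes B$.

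\subsection*{Examples}

The main examples in \cite{Wil} come from \'{e}tale groupoids. Decompositions into open subgroupoids give approximate ideal structures, and these are shown to be uniform when the subgroupoids are also closed \cite[Proposition B.2]{Wil}. For general pairs of subalgebras uniformity is restrictive: it can fail for two hereditary subalgebras of the compact operators \cite[Example 5.3]{Wil}. With Theorem \ref{main}, there is no longer any need to check it.

\subsection*{Inspiration and earlier work}

The closest earlier work is \cite{Wil}, which builds on the controlled $K$-theory arguments of Oyono-Oyono and Yu \cite{OY}; see also \cite{OO} for groupoids. The proof in \cite{Wil} constructs boundary classes, establishes partial exactness at three places in a Mayer-Vietoris sequence, and shows that the boundary classes are compatible with products and with an asymptotic model of the inverse Bott map. It then treats surjectivity and injectivity of the product separately. The introduction to that paper asks for a softer argument. The proof below replaces all of these steps, including those behind the vanishing theorem, and uses no result from \cite{Wil}. We do not know of an earlier proof of Theorem \ref{main} without uniformity.

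Several of the ingredients are borrowed. Lemmas \ref{tensor} and \ref{calculus} are versions of \cite[Corollary 3.5]{Wil} and \cite[Lemma 3.3]{Wil}; the idea of the latter is credited there to Tikuisis and Winter. A third algebra $E$ appears in the notion of decomposition of Willett and Yu \cite{WY}, where it need only be nearly contained in $C$ and $D$. Their proof of a permanence theorem for the UCT also tests against algebras with zero $K$-theory, and Uuye \cite{Uuy} uses the same test to recover a K\"{u}nneth theorem for crossed products from \cite{CEO}. Substituting an almost central positive contraction for the suspension variable is the device behind the Connes-Higson construction \cite{CH}. The way we cut a loop in two is familiar from van Kampen's theorem.

\subsection*{Outline of the paper}

Section \ref{net sec} contains two elementary lemmas on approximate ideal structures. Section \ref{loop sec} deforms the Bott loop and proves Theorem \ref{vanish}. Section \ref{prod sec} deduces Theorem \ref{main}.

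\subsection*{Notation and conventions}

Tensor products of $C^*$-algebras are minimal, so they preserve inclusions. We write $SA=C_0(0,1)\otimes A$, and $A^+$ for $A$ with a new unit adjoined, whether or not $A$ is unital. Functions of a multiplier $h\in M(A)$ are formed in $M(A)^+$, which contains $A^+$ and has $A$ as an ideal. An element $x\in M(A)^+$ is identified with the diagonal matrix $x1_n$.

Let $G_n(A)$ be the group of invertible elements of $M_n(A^+)$ that lie in $1+M_n(A)$, embedded in $G_{n+1}(A)$ by $u\mapsto u\oplus 1$. If $C$ is a $C^*$-subalgebra of $A$, then spectral permanence gives
\begin{equation}\label{permanence}
G_n(C)=G_n(A)\cap (1+M_n(C)).
\end{equation}
Loops are parametrized by $[0,1]$, and loops and their homotopies are based at $1$.

We use the following textbook facts; see \cite[Sections 8, 9, and 15.3]{Bla} and \cite[Section 4.7]{HR}.
\begin{enumerate}[(K1)]
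\item We have $K_1(A)=\varinjlim \pi_0(G_n(A))$. Hence $K_1(SA)=\varinjlim\pi_1(G_n(A))$. Moreover, $K_0(SA)\cong K_1(A)$ naturally.
\item Each class in $K_0(A)$ has the form $[p]-[q]$, where $p\in M_n(A^+)$ is a projection and $q\in M_n(\C)$ is its scalar part. Sending this class to the \emph{Bott loop} $s\mapsto e^{2\pi isp}e^{-2\pi isq}$ defines an isomorphism $K_0(A)\to K_1(SA)$.
\item A $*$-homomorphism $\phi:F\to P$ induces an isomorphism on $K$-theory if and only if its mapping cone
$$
Z_\phi:=\{(x,g)\in F\oplus C_0([0,1),P)\mid g(0)=\phi(x)\}
$$
has zero $K$-theory.
\item The external product is natural, and is compatible with suspension, stabilization, and $c_0$-direct sums. It is an isomorphism for $B=\C$.
\end{enumerate}

Numbered references to \cite{Wil} follow the arXiv version.

\section{Approximate ideal structures as nets}\label{net sec}

In this section we show that approximate ideal structures pass to tensor products, and that the polynomials in Definition \ref{ais} can be replaced by continuous functions.

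Given $(h,C,D,E)$, let $\rho(a)$ be the largest of the five quantities in Definition \ref{ais}. Then $\rho$ is a seminorm on $A$ with $\rho(a)\leq 2\|a\|$. Indexing by the pairs $(\mathcal{F},\delta)$, we see that $A$ admits an approximate ideal structure over $\mathcal{C}$ if and only if there is a net
$$
(h_\lambda,C_\lambda,D_\lambda,E_\lambda)
$$
of positive contractions in $M(A)$ and triples in $\mathcal{C}$ whose seminorms satisfy $\rho_\lambda(a)\to 0$ for all $a\in A$. We call such a net \emph{admissible}.

\begin{lemma}\label{tensor}
If $A$ admits an approximate ideal structure over $\mathcal{C}$ and $B$ is any $C^*$-algebra, then $A\otimes B$ admits one over
$$
\{(C\otimes B,D\otimes B,E\otimes B)\mid (C,D,E)\in \mathcal{C}\}.
$$
\end{lemma}

\begin{proof}
Take an admissible net for $A$, and let $\rho'_\lambda$ be the seminorm on $A\otimes B$ associated to $(h_\lambda\otimes 1,C_\lambda\otimes B,D_\lambda\otimes B,E_\lambda\otimes B)$. The set of $y$ with $\rho'_\lambda(y)\to 0$ is a closed subspace. It contains all elementary tensors, as $\rho'_\lambda(a\otimes b)\leq \rho_\lambda(a)\|b\|$.
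\end{proof}

For nets of elements, we write $x_\lambda\approx y_\lambda$ if $\|x_\lambda-y_\lambda\|\to 0$.

\begin{lemma}\label{calculus}
Let $(h_\lambda,C_\lambda,D_\lambda,E_\lambda)$ be an admissible net, let $f\in C[0,1]$, and let $a\in A$. Then $f(h_\lambda)a\approx af(h_\lambda)$. Moreover:
\begin{enumerate}[(i)]
\item if $f(0)=0$, then $d(f(h_\lambda)a,C_\lambda)\to 0$;
\item if $f(1)=0$, then $d(f(h_\lambda)a,D_\lambda)\to 0$;
\item if $f(0)=f(1)=0$, then $d(f(h_\lambda)a,E_\lambda)\to 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion holds for polynomials, and hence for all $f$.

Let $(X_\lambda)$ be one of the three nets of subalgebras, and put
$$
J:=\{f\in C[0,1]\mid d(f(h_\lambda)a,X_\lambda)\to 0 \text{ for all } a\in A\}.
$$
This is a closed subspace of $C[0,1]$. If $f,g\in J$ and $a,b\in A$, then
$$
(fg)(h_\lambda)ab\approx \big(f(h_\lambda)a\big)\big(g(h_\lambda)b\big).
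$$
The two factors on the right are bounded and their distances to the algebra $X_\lambda$ tend to zero, so the same is true of their product. As the products $ab$ span $A$, we get $fg\in J$. Thus $J$ is a closed subalgebra.

In the three cases, $J$ contains respectively the function $t$, the function $1-t$, and the functions $t(1-t)$ and $t^2(1-t)$. By the Stone-Weierstrass theorem, these generate $C_0(0,1]$, $C_0[0,1)$, and $C_0(0,1)$ as closed algebras.
\end{proof}

\section{Loops and the vanishing theorem}\label{loop sec}

In this section we prove Theorem \ref{vanish}. The following proposition is the heart of the paper. It needs no assumption on the $K$-theory of the subalgebras.

\begin{proposition}\label{loop}
Suppose that $A$ admits an approximate ideal structure over $\mathcal{C}$. For each class in $K_1(SA)$ there are a triple $(C,D,E)\in\mathcal{C}$ and a loop $v:[0,1]\to G_n(A)$ representing the class such that
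$$
v([0,\tfrac12])\subseteq G_n(C),\qquad v(\tfrac12)\in G_n(E),\qquad v([\tfrac12,1])\subseteq G_n(D).
$$
\end{proposition}

\begin{proof}
Fix an admissible net, and represent the class by the Bott loop of projections $p$ and $q$ as in (K2).

\medskip
\noindent\emph{Step 1: deforming the Bott loop.}
For self-adjoint $x\in M(A)^+$, define the unitary
$$
W(x):=e^{2\pi i\,pxp}\,e^{-2\pi i\,qxq}.
$$
As $p$ and $q$ agree modulo the ideal $M_n(A)$, we have $W(x)\in G_n(A)$. The restriction of $W$ to the scalars $s\in[0,1]$ is the Bott loop, and in particular $W(0)=W(1)=1$. The inequality $\|e^{ia}-e^{ib}\|\leq \|a-b\|$ for self-adjoint $a$ and $b$ gives $\|W(x)-W(y)\|\leq 4\pi\|x-y\|$.

For $s\in [0,1]$, define $\gamma_s:[0,1]\to[0,1]$ by
$$
\gamma_s(t):=\begin{cases} 2st & s\leq \frac12,\\ 1-2(1-s)(1-t) & s\geq \frac12,\end{cases}
$$
so that $s\mapsto\gamma_s(h_\lambda)$ is the broken line from $0$ through $h_\lambda$ to $1$. Put
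$$
w_\lambda(s):=W(\gamma_s(h_\lambda)).
$$
Then $w_\lambda$ is an $8\pi$-Lipschitz loop of unitaries in $G_n(A)$. It is homotopic to the Bott loop via $W\big((1-r)\gamma_s(h_\lambda)+rs\big)$, $r\in[0,1]$.

\medskip
\noindent\emph{Step 2: locating the deformed loop.}
Fix $s$, and write $x_\lambda:=\gamma_s(h_\lambda)$ and $z_\lambda:=e^{2\pi ix_\lambda}$. Any function of $h_\lambda$ commutes with the scalar matrix $q$. By Lemma \ref{calculus}, applied to the entries of $p-q$, it also commutes asymptotically with $p$. Hence $(px_\lambda p)^k\approx x_\lambda^kp$ for each $k\geq 1$. Summing the exponential series, which converge uniformly in $\lambda$, we get
$$
w_\lambda(s)\approx \big(1+(z_\lambda-1)p\big)\big(1+(z_\lambda^*-1)q\big).
$$
Since $(z_\lambda-1)(z_\lambda^*-1)=-(z_\lambda-1)-(z_\lambda^*-1)$, multiplying out gives
\begin{equation}\label{formula}
w_\lambda(s)-1\approx (z_\lambda-1)(p-pq)+(z_\lambda^*-1)(q-pq).
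\end{equation}
Both $p-pq=p(p-q)$ and $q-pq=(q-p)q$ are in $M_n(A)$. Moreover, $z_\lambda-1=f(h_\lambda)$ and $z_\lambda^*-1=\overline{f}(h_\lambda)$, where $f:=e^{2\pi i\gamma_s}-1$. We have $f(0)=0$ if $s\leq \frac12$, and $f(1)=0$ if $s\geq \frac12$. Set
$$
X_\lambda(s):=\begin{cases} C_\lambda & s<\frac12,\\ E_\lambda & s=\frac12,\\ D_\lambda & s>\frac12.\end{cases}
$$
Applying Lemma \ref{calculus} entrywise in line \eqref{formula} shows that, for each fixed $s$,
\begin{equation}\label{near}
d\big(w_\lambda(s),\,1+M_n(X_\lambda(s))\big)\to 0.
\end{equation}

\medskip
\noindent\emph{Step 3: passing to a polygon.}
Fix an even integer $N>16\pi$. By line \eqref{near}, for some $\lambda$ there are elements
$$
v_k\in 1+M_n(X_\lambda(k/N))\quad\text{with}\quad \|v_k-w_\lambda(k/N)\|<\tfrac12\qquad (0\leq k\leq N),
$$
and we may take $v_0=v_N=1$. Let $v$ be the loop in $1+M_n(A)$ that has $v(k/N)=v_k$ and is affine between these points.

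If $k/N\leq s\leq (k+1)/N$, then both $v_k$ and $v_{k+1}$ are at distance less than $\frac12+8\pi/N<1$ from $w_\lambda(s)$. The open ball of radius one about the unitary $w_\lambda(s)$ is convex and consists of invertibles. Hence $v$, and the straight-line homotopy from $v$ to $w_\lambda$, take values in $G_n(A)$. So $v$ represents the given class.

Finally, as $E_\lambda\subseteq C_\lambda\cap D_\lambda$, the first half of $v$ lies in $1+M_n(C_\lambda)$ and the second half lies in $1+M_n(D_\lambda)$, while $v(\frac12)\in 1+M_n(E_\lambda)$. Line \eqref{permanence} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
Represent a class in $K_1(SA)$ by a loop $v$ as in Proposition \ref{loop}, and let $v_C$ and $v_D$ be its two halves. As $K_1(E)=0$, after increasing $n$ there is a path $e$ in $G_n(E)$ from $v(\frac12)$ to $1$. Writing $*$ for concatenation and $\overline{e}$ for the reversed path, we have a homotopy
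$$
v\simeq (v_C*e)*(\overline{e}*v_D).
$$
Here $v_C*e$ is a loop in $G_n(C)$ and $\overline{e}*v_D$ is a loop in $G_n(D)$. By (K2) we have $K_1(SC)=K_1(SD)=0$, so both loops are null-homotopic after increasing $n$ again. Thus $K_0(A)\cong K_1(SA)=0$.

By Lemma \ref{tensor}, $SA$ admits an approximate ideal structure over the triples $(SC,SD,SE)$, and these algebras also have zero $K$-theory. What we have just proved therefore gives $K_1(A)\cong K_0(SA)=0$.
\end{proof}

\section{The product map}\label{prod sec}

In this section we prove Theorem \ref{main}. The next lemma and its proof are from \cite[Theorem 3.1]{Uuy}, following \cite{Sch}. It does not involve approximate ideal structures.

\begin{lemma}\label{criterion}
A $C^*$-algebra $A$ satisfies the K\"{u}nneth formula if and only if $K_*(A\otimes B)=0$ for every $C^*$-algebra $B$ with $K_*(B)=0$.
\end{lemma}

\begin{proof}
The condition is necessary because the zero group is free. Conversely, assume the condition, and let $K_*(B)$ be free abelian.

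A class in $K_1(B)$ is represented by a unitary $u\in G_n(B)$. Functional calculus for $u$ gives a $*$-homomorphism $S\C\cong C_0(\T\setminus\{1\})\to M_n(B)$ that takes a generator of $K_1(S\C)\cong\Z$ to $[u]$. Do this for each element of a basis of $K_1(B)$, and suspend the resulting maps to get maps $S^2\C\to M_n(SB)$. In the same way, choose a map $S\C\to M_n(SB)$ for each element of a basis of $K_1(SB)$. Placing all these maps in orthogonal diagonal blocks gives a $*$-homomorphism
$$
\phi:F\to P:=SB\otimes\K(H),
$$
where $H$ is a sufficiently large non-zero Hilbert space and $F$ is a $c_0$-direct sum of copies of $S^2\C$ and $S\C$. By construction $\phi_*$ takes a basis of $K_*(F)$ to a basis of $K_*(P)$. Hence $K_*(Z_\phi)=0$ by (K3), and so $K_*(A\otimes Z_\phi)=0$ by assumption.

Inside $(A\otimes F)\oplus C_0([0,1),A\otimes P)$, the algebra $A\otimes Z_\phi$ is contained in the cone $Z_{\id\otimes\phi}$. It contains the ideal $S(A\otimes P)$ of this cone, and maps onto the corresponding quotient $A\otimes F$, so it is the whole cone. By (K3) again, $(\id\otimes\phi)_*$ is an isomorphism. In the commutative square
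$$
\begin{array}{ccc}
K_*(A)\otimes K_*(F) & \stackrel{\times}{\longrightarrow} & K_*(A\otimes F)\\[2pt]
\big\downarrow & & \big\downarrow\\[2pt]
K_*(A)\otimes K_*(P) & \stackrel{\times}{\longrightarrow} & K_*(A\otimes P)
\end{array}
$$
induced by $\phi$, both vertical maps are therefore isomorphisms. The top map is an isomorphism by (K4), and hence so is the bottom one. Using (K4) to remove the suspension and stabilization from $P$, we conclude that the product map for $A$ and $B$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be a $C^*$-algebra with $K_*(B)=0$. For each $(C,D,E)\in\mathcal{C}$, the K\"{u}nneth formula shows that $C\otimes B$, $D\otimes B$, and $E\otimes B$ have zero $K$-theory. By Lemma \ref{tensor}, $A\otimes B$ admits an approximate ideal structure over these triples. Hence $K_*(A\otimes B)=0$ by Theorem \ref{vanish}, and Lemma \ref{criterion} completes the proof.
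\end{proof}

\begin{remark}
The third algebra is useful even if one only wants the case $E=C\cap D$. The inclusion $(C\cap D)\otimes B\subseteq (C\otimes B)\cap(D\otimes B)$ can be strict (see the discussion before \cite[Lemma 6.4]{Wil}), and the hypotheses only control the $K$-theory of the smaller algebra. This does no harm above, because line \eqref{near} puts the corner of the loop close to the smaller algebra directly. We never have to deduce that an element close to both $C\otimes B$ and $D\otimes B$ is close to $(C\cap D)\otimes B$, which is what uniformity provides.
\end{remark}

\end{document}
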